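\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Li}{L^\infty}

\begin{document}

\title[Supercritical magneto-geostrophic equations]{Global regularity for a class of forced anisotropic drift-diffusion equations and the supercritical magneto-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the global existence of classical solutions to the forced three dimensional magneto-geostrophic equations MG$^\nu$ with thermal diffusion $\kappa(-\Delta)^{\gamma/2}$ of any order $\frac32<\gamma\le2$. The data are arbitrary in $L^2$, and the bounds do not depend on the viscosity $\nu\in[0,1]$. For the inviscid equation $\gamma=2$ has been regarded as critical, and for $\gamma<2$ global regularity was known only for small data or for data with planar Fourier support. The proof covers a class of equations with anisotropic drift, whose nonlinearity turns out to have order $\frac32$ rather than $2$. We also obtain convergence as $\nu\to0$, and global attractors which are smooth, upper semicontinuous in $\nu$, and of uniformly bounded fractal dimension. Finite dimensionality at $\nu=0$ is new even for $\gamma=2$.
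\end{abstract}

\maketitle

\section{Introduction}

The equations studied here originate in the model of Moffatt and Loper \cite{ML94}, \cite{M08} for convection in the fluid core of the Earth. When the Rossby and magnetic Reynolds numbers are neglected, the velocity $u$ and the magnetic perturbation $b$ respond instantaneously to the temperature $\theta$ through
\begin{align}
e_3\times u&=-\nabla P+e_2\cdot\nabla b+\theta e_3+\nu\Delta u,\label{lin1}\\
0&=e_2\cdot\nabla u+\Delta b,\qquad \nabla\cdot u=\nabla\cdot b=0.\label{lin2}
\end{align}
Here $P$ is the total pressure and $\nu\ge0$ is the viscosity. This system expresses the balance of the Coriolis force, the Lorentz force and buoyancy. Solving it gives $u=M^\nu[\theta]$ for a Fourier multiplier $M^\nu$, which is written out in Section~\ref{sec:MG}. The temperature is transported by $u$, diffused, and driven by a smooth source $S(x)$:
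\begin{align}\label{eq}
\left\{\begin{array}{l}
\partial_t\theta+u\cdot\nabla\theta+\kappa\Lambda^\gamma\theta=S,\\
u=M^\nu[\theta],\quad\theta(0,x)=\theta_0(x),
\end{array}\right.
\end{align}
where $x\in\T^3=[0,2\pi]^3$, $\kappa>0$ and $\Lambda=(-\Delta)^{1/2}$. We call \eqref{eq} the magneto-geostrophic equation MG$^\nu$. Ordinary heat conduction corresponds to $\gamma=2$. The functions $\theta$, $\theta_0$ and $S$ are always real with zero mean on $\T^3$.

For $\nu>0$ the operator $M^\nu$ gains two derivatives \cite{FS15}, whereas $M^0$ loses one. The maximum principle therefore places the inviscid drift only in $L^\infty_tBMO^{-1}_x$, which is critical for $\gamma=2$. Friedlander and Vicol \cite{FV11a}, \cite{FV12} proved global regularity in this case by the De Giorgi method, following the work of Caffarelli and Vasseur \cite{CV10} on the critical SQG equation. Friedlander and Suen \cite{FS18} included the force, studied the limit $\nu\to0$, and constructed a compact global attractor in $L^2$ which is upper semicontinuous at $\nu=0$. All of these results are for $\gamma=2$.

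The range $\gamma<2$, $\nu=0$ is called supercritical. It was investigated by Friedlander, Rusin and Vicol \cite{FRV12}, \cite{FRV14}, whose exponent is half of ours. They showed that the problem is ill-posed for $\gamma<1$, and that for $1<\gamma<2$ it is locally well-posed in $H^r$, $r>\frac72-\gamma$. Their solutions are global if the datum and force are small, or have Fourier support in a suitable plane. To our knowledge, global regularity for general large data has not been proved for any $\gamma<2$. The first goal of this paper is to prove it for every $\gamma>\frac32$.

The second goal concerns the long time dynamics. For the critical SQG equation, attractors were constructed in \cite{CTV15} and \cite{CD18}. For MG$^\nu$ with $\nu>0$, Friedlander and Suen \cite{FS21} obtained attractors of finite fractal dimension when $\gamma\in[1,2]$. They left open whether the attractor of \cite{FS18} for $\nu=0$, $\gamma=2$ is finite dimensional. The later work \cite{FS26} treats drifts of order at most zero, and so does not include MG$^0$. We answer the question affirmatively, for all $\gamma\in(\frac32,2]$.

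Both results come from the anisotropy of $M^0$. It was recorded in \cite{FV11b}, \cite{FRV12} that at frequencies $k\approx(N,N^{1/2},1)$ the components of the symbol have sizes $(N^{1/2},N,N)$. Our starting point is that the large components of $u$ multiply the small components of $k$, so that $u\cdot\nabla$ costs only $N^{3/2}$. We introduce a norm in which this gain survives all frequency interactions, and we show that the maximum principle controls that norm. No De Giorgi argument is needed.

We work with a class of equations that isolates this structure. Write $\langle k_3\rangle=\max\{1,|k_3|\}$. For integers $j\ge0$ and $0\le m\le j/2$, let $\Omega_{j,m}$ be the set of $k\in\Z^3$ such that
\begin{align}\label{Omega}
2^{j-1}\le|k|\le2^{j+1},\qquad \tfrac12\le\max\{2^{m-j}|k_2|,\ 2^{2m-j}\langle k_3\rangle\}\le4 .
\end{align}
We consider \eqref{eq} for any family of Fourier multipliers $M^\nu=(M^\nu_1,M^\nu_2,M^\nu_3)$, $\nu\in[0,1]$, that satisfies the following conditions with one constant $C_*$.
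\begin{itemize}
\item[(A1)] $M^\nu$ maps real functions to real vector fields, and $k\cdot\widehat M^\nu(k)=0$.
\item[(A2)] $|\widehat M^\nu(k)|\le C_*|k|$ and $|\widehat M^\nu(k)-\widehat M^{\nu'}(k)|\le C_*|\nu-\nu'|\,|k|^4$.
\item[(A3)] If $\widehat h$ is supported in $\Omega_{j,m}$, then
\[
\|M_1^\nu h\|_{\Li}\le C_*2^m\|h\|_{\Li},\qquad \|M_2^\nu h\|_{\Li}+\|M_3^\nu h\|_{\Li}\le C_*2^{2m}\|h\|_{\Li}.
\]
\end{itemize}
The MG operators belong to this class. Condition (A3) takes the place of the $BMO$ hypothesis of \cite{FS18}; we make no claim about general drifts of order one. By a \emph{classical solution} we mean a function $\theta\in C([0,\infty);L^2)\cap C^\infty((0,\infty)\times\T^3)$ with $\theta(0)=\theta_0$ which solves \eqref{eq} for $t>0$. Our results are the following.

\begin{theorem}[Existence of smooth solutions]\label{T1}
Let $\frac32<\gamma\le2$, $\kappa>0$, $S\in C^\infty$, and assume (A1)--(A3). For every $\nu\in[0,1]$ and $\theta_0\in L^2$, problem \eqref{eq} has a classical solution. Given $s\ge0$ and $\tau,R>0$, every classical solution with $\|\theta_0\|_{L^2}\le R$ obeys
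\begin{align}\label{unif}
\sup_{t\ge\tau}\|\theta(t)\|_{H^s}\le C(s,\tau,R,\gamma,\kappa,S,C_*),
\end{align}
with a constant independent of $\nu$. The classical solution is unique if
\begin{align}\label{uclass}
\theta_0\in H^r\text{ for some }r>\tfrac72-\gamma,\quad\text{or}\quad\theta_0\in C^r\text{ for some }r>\tfrac52-\gamma .
\end{align}
If $\theta_0\in C^\infty$, it is smooth on $[0,\infty)\times\T^3$.
\end{theorem}

\begin{theorem}[Convergence of solutions as $\nu\to0$]\label{T2}
Under the same assumptions, let $\theta^\nu$, $\nu>0$, be classical solutions with a common datum $\theta_0\in L^2$. Every sequence $\nu_n\to0$ has a subsequence along which
\[
\theta^{\nu_n}\to\theta^0\quad\text{in }C([0,T];L^2)\cap C([\tau,T];H^s)\quad\text{for all }0<\tau<T,\ s\ge0,
\]
where $\theta^0$ is a classical solution for $\nu=0$. Under \eqref{uclass} the whole family converges. If $\theta_0\in C^\infty$, then for all $T>0$ and $s\ge0$ there is $C$ independent of $\nu$ with
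\begin{align}\label{rate}
\sup_{0\le t\le T}\|\theta^\nu(t)-\theta^0(t)\|_{H^s}\le C\nu .
\end{align}
\end{theorem}

A \emph{bounded complete solution} is a smooth solution on $\R\times\T^3$ whose $L^2$ norm is bounded in time.

\begin{theorem}[A finite dimensional global attractor for the MG equation]\label{T3}
Let $\frac32<\gamma\le2$, $\kappa>0$ and $S\in C^\infty$. For $\nu\in[0,1]$ set
\[
\A^\nu=\{\theta(0):\theta\text{ is a bounded complete solution of MG}^\nu\}.
\]
Then the following hold for every $s\ge0$.
\begin{itemize}
\item[(i)] $\A^\nu$ is nonempty, invariant and compact in $H^s$, and it is bounded in $H^s$ uniformly in $\nu$.
\item[(ii)] Given $\nu$ and $R,\varepsilon,T>0$, there is $t_0$ with this property: for each $t_1\ge t_0$ and each classical solution with $\|\theta_0\|_{L^2}\le R$, some bounded complete solution $\bar\theta$ satisfies $\|\theta(t)-\bar\theta(t)\|_{H^s}<\varepsilon$ on $[t_1,t_1+T]$.
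\item[(iii)] With constants $C,p$ depending only on $\gamma$, the fractal dimension in $H^s$ satisfies
\[
\dim_f\A^\nu\le C\big(1+\kappa^{-2}\|S\|_{\Li}\big)^p .
\]
\item[(iv)] For every $\nu_0\in[0,1]$, and in particular for $\nu_0=0$,
\[
\sup_{\phi\in\A^\nu}\inf_{\psi\in\A^{\nu_0}}\|\phi-\psi\|_{H^s}\to0\quad\text{as }\nu\to\nu_0 .
\]
\end{itemize}
\end{theorem}

Two questions are not settled here. One is global regularity for $1<\gamma\le\frac32$; see Remark~\ref{sharp}. The other is uniqueness for data that are only in $L^2$, which is why Theorem~\ref{T2} involves a subsequence. For $\gamma=2$, convergence of the whole family from $L^2$ data is stated in \cite[Theorem 1.2]{FS18}. The Gr\"onwall argument there needs $\|\nabla\theta\|_{\Li}^2$ to be integrable up to $t=0$, which we cannot verify for such data, and we do not use that statement.

The paper is arranged as follows. Section~\ref{sec:prelim} introduces the frequency decomposition and the function spaces. Section~\ref{sec:exist} contains the main estimates and the construction of global solutions from regular data. Section~\ref{sec:unif} completes the proofs of Theorems~\ref{T1} and~\ref{T2}. In Section~\ref{sec:MG} we check (A1)--(A3) for the MG operators, and in Section~\ref{sec:attr} we prove Theorem~\ref{T3}.

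\section{Preliminaries and notations}\label{sec:prelim}

Replacing $\theta(t)$ by $\kappa^{-1}\theta(t/\kappa)$ and $S$ by $\kappa^{-2}S$, we assume from now on that $\kappa=1$. We put
\[
\delta=\gamma-\tfrac32>0,\qquad\beta=1-\frac{\delta}{2\gamma}\in(0,1).
\]
Constants $C,c>0$ may depend on $\gamma$, $C_*$ and the regularity indices. They never depend on $\nu$, $j$ or $m$. For background on dyadic decompositions see \cite{BCD11}. Anisotropic decompositions are a familiar tool for the Navier--Stokes equations \cite{I99}; the one below is adapted to the MG symbol.

\begin{lemma}\label{mult}
Let $\sigma$ be smooth and supported in $[-8,8]^3$, and let $L_1,L_2,L_3>0$. The multiplier with symbol $\sigma(k_1/L_1,k_2/L_2,k_3/L_3)$ has norm at most $C\|\sigma\|_{C^4}$ on $\Li(\T^3)$.
\end{lemma}

\begin{proof}
The operator is convolution over $\R^3$ with an $L^1$-normalised dilate of $\check\sigma$, and $|\check\sigma(x)|\le C\|\sigma\|_{C^4}(1+|x|)^{-4}$.
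\end{proof}

\noindent{\it Dyadic blocks.} Fix a smooth even function $\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\varphi_0(\xi)=\chi(|\xi|)$, and $\varphi_j(\xi)=\chi(2^{-j}|\xi|)-\chi(2^{1-j}|\xi|)$ for $j\ge1$. Let $\Delta_j$ have symbol $\varphi_j$, and set
\[
\Pi_J=\sum_{j\le J}\Delta_j,\qquad\widetilde\Delta_j=\sum_{|i-j|\le2}\Delta_i .
\]
These operators are uniformly bounded on $\Li$. With $m_j=\lfloor j/2\rfloor$ and
\[
w_{j,m}(\xi)=\chi(2^{m-j-1}\xi_2)\,\chi(2^{2m-j-1}\xi_3),
\]
let $\Delta_{j,m}$ have symbol $\varphi_j(w_{j,m}-w_{j,m+1})$ for $0\le m<m_j$, and symbol $\varphi_jw_{j,m_j}$ for $m=m_j$. Since $w_{j,0}=1$ on the support of $\varphi_j$, we have $\sum_m\Delta_{j,m}=\Delta_j$.

The natural variables on a block are
\begin{align}\label{eta}
\begin{gathered}
\eta=(2^{-j}\xi_1,\ 2^{m-j}\xi_2,\ 2^{2m-j}\xi_3),\qquad\epsilon=2^{-m},\\
\rho=2^{-2j}|\xi|^2=\eta_1^2+\epsilon^2\eta_2^2+\epsilon^4\eta_3^2 .
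\end{gathered}
\end{align}
In these variables $w_{j,m}=\chi(\eta_2/2)\chi(\eta_3/2)$ and $w_{j,m+1}=\chi(\eta_2)\chi(2\eta_3)$. Their difference vanishes when $|\eta_2|\le1$ and $|\eta_3|\le\frac12$. Also $2^{2m_j-j}\ge\frac12$. Hence \emph{every nonzero frequency of $\Delta_{j,m}f$ lies in $\Omega_{j,m}$}. The symbol of $\Delta_{j,m}$ is uniformly smooth as a function of $\eta$, so Lemma~\ref{mult} gives
\begin{align}\label{bern}
\|\Delta_{j,m}h\|_{\Li}\le C\|h\|_{\Li},\qquad
\|\Delta_{j,m}\partial_ih\|_{\Li}\le C2^{j-(i-1)m}\|h\|_{\Li}
\end{align}
for $i=1,2,3$. Apply the same lemma, with $L_i=2^j$, to $e^{-t2^{\gamma j}|\cdot|^\gamma}$ times a cutoff to an annulus. For $h$ of zero mean this gives
\begin{align}\label{heat}
\|e^{-t\Lambda^\gamma}\Delta_{j,m}h\|_{\Li}\le Ce^{-ct2^{\gamma j}}\|\Delta_{j,m}h\|_{\Li}.
\end{align}

\noindent{\it The spaces $X^s$.} For $s\ge0$, let $X^s$ be the Banach space of real functions of zero mean for which
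\[
\|f\|_{X^s}=\sum_{j\ge0}\sum_{m=0}^{m_j}2^{sj+m}\|\Delta_{j,m}f\|_{\Li}<\infty .
\]
We have $\Pi_Jf\to f$ in $X^s$, so trigonometric polynomials are dense. The semigroup $e^{-t\Lambda^\gamma}$ is a contraction on $\Li$, and hence a strongly continuous contraction semigroup on $X^s$. Directly from the definition,
\begin{align}\label{emb1}
\|f\|_{\Li}\le\|f\|_{X^0},\qquad c\|f\|_{H^s}\le\sum_j2^{sj}\|\Delta_jf\|_{\Li}\le\|f\|_{X^s}.
\end{align}
Since $\Omega_{j,m}$ has at most $C2^{3j-3m}$ points, and $\sum_m2^m\le2^{j/2+1}$, we also have
\begin{align}\label{emb2}
H^r\subset X^s\quad(r>s+\tfrac32),\qquad C^r\subset X^s\quad(r>s+\tfrac12).
\end{align}

\noindent{\it A product estimate.} For $a\ge0$,
\begin{align}\label{prod}
\|\phi h\|_{H^a}\le C\|h\|_{\Li}\|\phi\|_{H^a}+C\|\phi\|_{L^2}\sum_j2^{aj}\|\Delta_jh\|_{\Li}.
\end{align}
Indeed, $\phi h=\sum_j\Pi_{j-3}h\,\Delta_j\phi+\sum_j\Delta_jh\,\Pi_{j+2}\phi$. The terms of the first sum are almost orthogonal. Those of the second have frequencies $|k|\le2^{j+4}$, and we use the triangle inequality.

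\section{Existence of smooth solutions}\label{sec:exist}

The aim of this section is the following global result for regular data.

\begin{theorem}\label{globalX}
Assume the hypotheses of Theorem~\ref{T1}. For each $\theta_0\in X^0$ and $\nu\in[0,1]$, problem \eqref{eq} has a classical solution in $C([0,\infty);X^0)$.
\end{theorem}

\noindent{\bf The Linear Problem}

\medskip

We first bound $\theta$ without using the constitutive law. The argument is due to Nash \cite{N58}.

\begin{proposition}\label{linear}
Let $v$ be smooth and divergence free, and let $\theta$ be a smooth solution of zero mean of $\partial_t\theta+v\cdot\nabla\theta+\Lambda^\gamma\theta=S$ on $[t_0,t]\times\T^3$. Then
\begin{align}\label{Linf}
\|\theta(t)\|_{\Li}\le Ce^{-(t-t_0)}\big(1+(t-t_0)^{-\frac{3}{2\gamma}}\big)\|\theta(t_0)\|_{L^2}+C\|S\|_{\Li},
\end{align}
where $C$ does not depend on $v$.
\end{proposition}

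\begin{proof}
Let $U=U(t,t')$ be the solution operator for $S=0$. Its adjoint $U^*$ is the solution operator for the time-reversed drift $-v$. Both preserve the mean, and both are contractions on $\Li$ by the maximum principle \cite{CC04}. By duality they are contractions on $L^1$. The energy identity shows that on functions of zero mean their $L^2$ norms are at most $e^{-(t-t')}$.

If $g$ has zero mean, splitting its Fourier series at $|k|=N$ gives
\[
\|g\|_{L^2}^2\le CN^3\|g\|_{L^1}^2+N^{-\gamma}\|\Lambda^{\gamma/2}g\|_{L^2}^2\qquad\text{for all }N>0.
\]
Thus $y=\|g\|_{L^2}^2$ satisfies $y'\le-cy^{1+\gamma/3}$ along any unforced solution with zero mean and $\|g\|_{L^1}\le1$. It follows that $\|U^*g\|_{L^2}\le C(t-t')^{-3/(2\gamma)}\|g\|_{L^1}$. Subtracting the mean of a function at most doubles its $L^1$ norm, so duality yields
\[
\|Ug\|_{\Li}\le C(t-t')^{-\frac3{2\gamma}}\|g\|_{L^2}
\]
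for $g$ of zero mean. Together with the $L^2$ decay, this bounds $U(t,t_0)\theta(t_0)$ by the first term in \eqref{Linf}. It also gives $\|U(t,t')S\|_{\Li}\le Ce^{-(t-t')}\|S\|_{\Li}$, where for $t-t'\le1$ we use the maximum principle instead. Duhamel's formula finishes the proof.
\end{proof}

\noindent{\bf The Nonlinear Problem}

\medskip

Write
\[
B(f,g)=B^\nu(f,g)=M^\nu[f]\cdot\nabla g=\sum_{i=1}^3\partial_i(gM_i^\nu f).
\]
We drop $\nu$ when it is fixed. The next lemma says that two high frequencies can produce a low one only if their indices $m$ are suitably related.

\begin{lemma}\label{geom}
Suppose that $k\in\Omega_{j,m}$, $k'\in\Omega_{j',m'}$, $k''\in\Omega_{j'',m''}$, $k=k'+k''$ and $j'\ge j+3$. Then $2^{m'}\le128\cdot2^{j/2-m}\,2^{m''}$.
\end{lemma}

\begin{proof}
We have $|k''|\ge2^{j'-1}-2^{j+1}\ge2^{j'-2}$, so $j''\ge j'-3$. Put $\lambda=2^{j/2-m}\ge1$. Since $j/2\le j'/2\le j'-m'$ and $2^{j'-2m'}\ge1$,
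\begin{align*}
|k_2''|&\le4\lambda2^{j/2}+4\cdot2^{j'-m'}\le8\lambda2^{j'-m'},\\
\langle k_3''\rangle&\le4\lambda^2+4\cdot2^{j'-2m'}\le8\lambda^22^{j'-2m'}.
\end{align*}
Insert these bounds in the lower bound of \eqref{Omega} for $k''$. With $z=\lambda2^{m''-m'}$ we obtain $\frac12\le64\max\{z,z^2\}$, and hence $z\ge\frac1{128}$.
\end{proof}

\begin{proposition}[The nonlinearity has order $\frac32$]\label{bilinear}
For $s\ge0$ and $f,g\in X^s$,
\begin{align}
2^{sj+m}\|\Delta_{j,m}B(f,g)\|_{\Li}&\le C2^{3j/2}\big(\|f\|_{X^0}\|g\|_{X^s}+\|f\|_{X^s}\|g\|_{X^0}\big),\label{tame}\\
2^m\|\Delta_{j,m}B(f,f)\|_{\Li}&\le C2^{3j/2}\big(\|f\|_{\Li}\|f\|_{X^0}+2^{-m}\|f\|_{X^0}^2\big).\label{refined}
\end{align}
\end{proposition}

\begin{proof}
It suffices to treat trigonometric polynomials; \eqref{tame} then defines $B(f,g)$ as a distribution for $f,g\in X^0$. Fix $(j,m)$. For $\alpha=(j',m')$ write
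\[
f_\alpha=\Delta_{j',m'}f,\qquad b_\alpha=2^{m'}\|f_\alpha\|_{\Li},\qquad I_\alpha=2^m\|\Delta_{j,m}B(f_\alpha,g)\|_{\Li}.
\]
By \eqref{bern} and (A3), for any bounded $h$,
\begin{align}
2^m\|\Delta_{j,m}\partial_1(hM_1f_\alpha)\|_{\Li}&\le C2^{j+m}b_\alpha\|h\|_{\Li}\le C2^{3j/2}b_\alpha\|h\|_{\Li},\label{one}\\
2^m\|\Delta_{j,m}\partial_i(hM_if_\alpha)\|_{\Li}&\le C2^{j+m'}b_\alpha\|h\|_{\Li},\qquad i=2,3.\label{two}
\end{align}

\noindent{\bf Case 1: $j'\le j-3$.} Only frequencies of $g$ with $2^{j-2}\le|k''|\le2^{j+2}$ contribute, so $g$ may be replaced by $\widetilde\Delta_jg$. As $m'\le j/2$,
\[
I_\alpha\le C2^{3j/2}b_\alpha\|\widetilde\Delta_jg\|_{\Li}.
\]

\noindent{\bf Case 2: $|j'-j|\le2$.} Now $m'\le j/2+1$, and taking $h=g$ gives
\[
I_\alpha\le C2^{3j/2}b_\alpha\|g\|_{\Li}.
\]

\noindent{\bf Case 3: $j'\ge j+3$.} For the first component we use \eqref{one} with $h=g$. For the other two we expand $g=\sum\Delta_{j'',m''}g$ and apply \eqref{two} to each term. By Lemma~\ref{geom}, a term vanishes unless $2^{j+m'}\le128\cdot2^{3j/2-m}2^{m''}$. Summing over $(j'',m'')$,
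\[
I_\alpha\le C2^{3j/2}b_\alpha\big(\|g\|_{\Li}+2^{-m}\|g\|_{X^0}\big).
\]

In Cases 2 and 3 we have $2^{sj}\le C2^{sj'}$. Therefore
\[
2^{sj}\sum_\alpha I_\alpha\le C2^{3j/2}\Big[\|f\|_{X^0}\,2^{sj}\|\widetilde\Delta_jg\|_{\Li}+\|f\|_{X^s}\big(\|g\|_{\Li}+2^{-m}\|g\|_{X^0}\big)\Big].
\]
Now \eqref{tame} follows from \eqref{emb1}. For \eqref{refined}, take $s=0$, $g=f$ and use $\|\widetilde\Delta_jf\|_{\Li}\le C\|f\|_{\Li}$.
\end{proof}

For $s\ge0$ and $0\le\sigma\le\delta/4$, we deduce
\begin{align}
\|e^{-t\Lambda^\gamma}f\|_{X^{s+\sigma}}&\le Ct^{-\sigma/\gamma}e^{-ct}\|f\|_{X^s},\label{sg1}\\
\|e^{-t\Lambda^\gamma}B(f,g)\|_{X^{s+\sigma}}&\le Ct^{-\beta}e^{-ct}\big(\|f\|_{X^0}\|g\|_{X^s}+\|f\|_{X^s}\|g\|_{X^0}\big).\label{sg2}
\end{align}
The first bound is immediate from \eqref{heat}. For the second, combine \eqref{heat} with \eqref{tame}. There are at most $j+1$ values of $m$, and $(j+1)2^{(3/2+\sigma)j}\le C2^{\beta\gamma j}$ because $\beta\gamma=\frac32+\frac\delta2$. Finally, $\sum_j2^{\beta\gamma j}e^{-ct2^{\gamma j}}\le Ct^{-\beta}e^{-ct/2}$.

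A \emph{mild solution} is a function $\theta\in C([0,T];X^0)$ such that
\begin{align}\label{mild}
\theta(t)=e^{-t\Lambda^\gamma}\theta_0+\int_0^te^{-(t-t')\Lambda^\gamma}\big(S-B(\theta,\theta)(t')\big)\,dt'.
\end{align}
A smooth solution is a mild solution starting from any time in its domain.

\begin{lemma}\label{local}
Each $\theta_0\in X^0$ generates a unique mild solution on an interval $[0,T_0]$. Both $T_0$ and a bound for the solution in $C([0,T_0];X^0)$ can be chosen to depend only on upper bounds for $\|\theta_0\|_{X^0}$ and $\|S\|_{X^0}$.

If a mild solution satisfies $\sup_{[0,T]}\|\theta\|_{X^0}\le K$ and $\|\theta_0\|_{X^s}\le K$, then for all $r\ge s$
\begin{align}\label{smoothing}
\|\theta(t)\|_{X^r}\le C(K,r,s,S)\big(1+t^{-(r-s)/\gamma}\big),\qquad0<t\le T,
\end{align}
with a constant independent of $T$ and $\nu$. In particular $\theta$ is smooth for $t>0$, and it is smooth up to $t=0$ if $\theta_0\in C^\infty$.
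\end{lemma}

\begin{proof}
By \eqref{sg2} with $s=\sigma=0$, the bilinear term in \eqref{mild} has norm at most $CT^{1-\beta}$ on $C([0,T];X^0)$. The contraction principle gives the first assertion.

Suppose $\theta$ is bounded in $X^r$ on $[0,T]$ for some $r<s$. Then \eqref{mild} and \eqref{sg2} bound it in $X^{r+\sigma}$, where $\sigma=\min\{\delta/4,s-r\}$. Starting from $r=0$, we reach \eqref{smoothing} for $r=s$ in finitely many steps. For $r\ge s$ and $\sigma\le\delta/4$, Duhamel's formula on $[t/2,t]$ and \eqref{sg1}--\eqref{sg2} give
\[
\|\theta(t)\|_{X^{r+\sigma}}\le Ct^{-\sigma/\gamma}\|\theta(t/2)\|_{X^r}+C\|S\|_{X^{r+\sigma}}+CK\sup_{[t/2,t]}\|\theta\|_{X^r}.
\]
So \eqref{smoothing} for $r$ implies \eqref{smoothing} for $r+\sigma$. Continuity in time in every $H^r$ follows by interpolation, and time derivatives are obtained from the equation.
\end{proof}

We come to the central a priori estimate. The term in \eqref{refined} that is quadratic in the $X^0$ norm carries a factor $2^{-m}$. This factor cancels the weight $2^m$ in the bound supplied by the maximum principle.

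\begin{proposition}[From $\Li$ to $X^0$]\label{key}
Let $\theta$ be a smooth solution of \eqref{eq} on $[t_0,T]\times\T^3$ with $|\theta|\le\Theta$. Then, for $t_0<t\le T$,
\begin{align}\label{keyest}
\|\theta(t)\|_{X^0}\le C\Big[(1+\Theta)^{1+1/\delta}+\|S\|_{\Li}+\Theta\,(t-t_0)^{-\frac1{2\gamma}}\Big],
\end{align}
where $C$ depends only on $\gamma$ and $C_*$.
\end{proposition}

\begin{proof}
Take $t_0=0$ and fix $t\in(0,T]$. Set
\[
a_{j,m}=2^m\|\Delta_{j,m}\theta(t)\|_{\Li},\qquad Y=\sup_{[t/2,t]}\|\theta\|_{X^0}.
\]

\noindent{\bf Step 1: A bound for each block which is linear in $Y$.} By \eqref{bern},
\begin{align}\label{triv}
a_{j,m}\le C2^m\Theta .
\end{align}
Duhamel's formula on $[t/2,t]$, with \eqref{heat} and \eqref{refined}, gives
\[
a_{j,m}\le C2^m\big(\Theta e^{-ct2^{\gamma j}}+2^{-\gamma j}\|S\|_{\Li}\big)+C2^{-\delta j}\Theta Y+C2^{-\delta j-m}Y^2 .
\]
For nonnegative numbers, $\min\{p,q+r\}\le q+\sqrt{pr}$. Let $p$ be the right side of \eqref{triv} and let $r$ be the last term above. We obtain
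\begin{align}\label{block}
a_{j,m}\le C2^m\big(\Theta e^{-ct2^{\gamma j}}+2^{-\gamma j}\|S\|_{\Li}\big)+C\big(2^{-\delta j}\Theta+(2^{-\delta j}\Theta)^{1/2}\big)Y .
\end{align}

\noindent{\bf Step 2: Summation.} Use \eqref{triv} for $j\le J$ and \eqref{block} for $j>J$. We have
\[
\sum_m2^m\le2^{j/2+1},\qquad\sum_j2^{j/2}e^{-ct2^{\gamma j}}\le Ct^{-\frac1{2\gamma}},\qquad j+1\le C2^{\delta j/4}.
\]
With $z=2^{-\delta J/2}\Theta$, it follows that
\[
\|\theta(t)\|_{X^0}\le C\big(2^{J/2}\Theta+\|S\|_{\Li}+\Theta t^{-\frac1{2\gamma}}\big)+C_0(z+\sqrt z)Y .
\]
Let $J\ge0$ be the least integer for which $C_0(z+\sqrt z)\le\frac14$. Then $2^{J/2}\le C(1+\Theta)^{1/\delta}$, and
\begin{align}\label{absorb}
\|\theta(t)\|_{X^0}\le F(t)+\tfrac14\sup_{[t/2,t]}\|\theta\|_{X^0},
\end{align}
where $F(t)$ has the form of the right side of \eqref{keyest}.

\noindent{\bf Step 3: Absorption.} The number $Z=\sup_{0<t\le T}\|\theta(t)\|_{X^0}/F(t)$ is finite because $\theta$ is smooth. Since $F(t')\le2F(t)$ for $t'\in[t/2,t]$, inequality \eqref{absorb} gives $Z\le1+Z/2$. Hence $Z\le2$.
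\end{proof}

\begin{proof}[Proof of Theorem~\ref{globalX}]
Let $[0,T^*)$ be the maximal interval of existence of the mild solution. On $(0,T^*)$ the solution is smooth. If $T^*<\infty$, Proposition~\ref{linear} bounds it in $\Li$ on $[T^*/2,T^*)$. Proposition~\ref{key} then bounds it in $X^0$ on $[3T^*/4,T^*)$. By Lemma~\ref{local} it extends past $T^*$, a contradiction. Since $X^0\subset L^2$, the solution is classical.
\end{proof}

\section{Uniform bounds on smooth solutions and proofs of Theorems~\ref{T1} and~\ref{T2}}\label{sec:unif}

\subsection{Uniform bounds on smooth solutions}

\begin{theorem}\label{bounds}
Every classical solution with $\|\theta_0\|_{L^2}\le R$ satisfies, for all $r\ge0$ and $\tau>0$,
\[
\sup_{t\ge\tau}\big(\|\theta(t)\|_{X^r}+\|\partial_t\theta(t)\|_{X^r}\big)\le C(r,\tau,R,S),
\]
uniformly in $\nu\in[0,1]$.
\end{theorem}

\begin{proof}
Letting $t_0\downarrow0$ in \eqref{Linf} bounds $\theta$ in $\Li$ for $t\ge\tau/3$. Proposition~\ref{key} bounds it in $X^0$ for $t\ge2\tau/3$. Then \eqref{smoothing} with $s=0$ bounds it in every $X^r$ for $t\ge\tau$. The bound on $\partial_t\theta$ follows from the equation, (A2) and \eqref{emb1}--\eqref{emb2}.
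\end{proof}

\begin{lemma}\label{compact}
Let $\theta_n$ be classical solutions with viscosities $\nu_n\to\nu$, and let $\theta_n(0)\to\theta_0$ in $L^2$. Then a subsequence converges in $C([0,T];L^2)\cap C([\tau,T];H^s)$, for all $0<\tau<T$ and $s\ge0$, to a classical solution with viscosity $\nu$ and datum $\theta_0$.
\end{lemma}

\begin{proof}
Theorem~\ref{bounds} and the Arzel\`a--Ascoli theorem give a subsequence converging in every $C([\tau,T];H^s)$. By (A2), the limit is a smooth solution for $t>0$. It remains to show that
\begin{align}\label{equi}
\lim_{t\downarrow0}\sup_n\|\theta_n(t)-\theta_n(0)\|_{L^2}=0 .
\end{align}
The energy identity gives, for $t\le1$,
\[
\|\theta_n(t)\|_{L^2}^2+2\int_0^t\|\Lambda^{\gamma/2}\theta_n\|_{L^2}^2\,dt'\le\|\theta_n(0)\|_{L^2}^2+Ct .
\]
For smooth $\psi$, condition (A2) and interpolation give
\[
|\langle B^{\nu_n}(\theta_n,\theta_n),\psi\rangle|\le\|M^{\nu_n}\theta_n\|_{H^{-1/2}}\|\theta_n\nabla\psi\|_{H^{1/2}}\le C_\psi\|\theta_n\|_{H^{1/2}}^2\le C_\psi\|\theta_n\|_{H^{\gamma/2}}^{2/\gamma}.
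\]
By H\"older's inequality in time, $|\langle\theta_n(t)-\theta_n(0),\psi\rangle|\le C_\psi t^{1-1/\gamma}$. Therefore
\begin{align*}
\|\theta_n(t)-\theta_n(0)\|_{L^2}^2&=\|\theta_n(t)\|_{L^2}^2-\|\theta_n(0)\|_{L^2}^2-2\langle\theta_n(t)-\theta_n(0),\theta_n(0)\rangle\\
&\le Ct+C\|\theta_n(0)-\psi\|_{L^2}+C_\psi t^{1-1/\gamma}.
\end{align*}
The set $\{\theta_n(0)\}$ is precompact in $L^2$, so it can be approximated to any accuracy by finitely many $\psi$. This proves \eqref{equi}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Solve \eqref{eq} with data $\Pi_n\theta_0$ by Theorem~\ref{globalX}, and apply Lemma~\ref{compact}. This gives existence for $\theta_0\in L^2$. The bound \eqref{unif} is contained in Theorem~\ref{bounds}.

Assume \eqref{uclass}. By \eqref{emb2}, $\theta_0\in X^s$ for some $s\in(2-\gamma,1)$. Let $\theta$ be the solution from Theorem~\ref{globalX}, and let $\tilde\theta$ be any classical solution with the same datum. For $t>0$ the difference $\phi=\tilde\theta-\theta$ satisfies
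\[
\frac12\frac d{dt}\|\phi\|_{L^2}^2+\|\Lambda^{\gamma/2}\phi\|_{L^2}^2=-\langle M\phi,\phi\nabla\theta\rangle .
\]
Put $a=1-\gamma/2$. By (A2), $\|M\phi\|_{H^{-a}}\le C\|\Lambda^{\gamma/2}\phi\|_{L^2}$. By \eqref{prod} and interpolation, the right side above is at most
\[
C\|\theta\|_{X^1}\|\Lambda^{\gamma/2}\phi\|_{L^2}^{2/\gamma}\|\phi\|_{L^2}^{2-2/\gamma}+C\|\theta\|_{X^{1+a}}\|\Lambda^{\gamma/2}\phi\|_{L^2}\|\phi\|_{L^2}.
\]
Young's inequality then gives
\[
\frac d{dt}\|\phi\|_{L^2}^2\le C\Big(\|\theta\|_{X^1}^{\frac\gamma{\gamma-1}}+\|\theta\|_{X^{2-\gamma/2}}^2\Big)\|\phi\|_{L^2}^2 .
\]
By \eqref{smoothing}, near $t=0$ the coefficient is at most
\[
C\big(t^{-\frac{1-s}{\gamma-1}}+t^{-\frac{4-\gamma-2s}\gamma}\big),
\]
which is integrable because $s>2-\gamma$. Since $\|\phi(t)\|_{L^2}\to0$ as $t\downarrow0$, Gr\"onwall's inequality gives $\phi=0$. Smoothness up to $t=0$ for smooth data follows from Lemma~\ref{local}. \qed

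\subsection{Proof of Theorem~\ref{T2}}

Convergence of a subsequence is Lemma~\ref{compact}. Under \eqref{uclass} the limit is unique, so the whole family converges.

Let $\theta_0\in C^\infty$. By Lemma~\ref{local} and Theorem~\ref{bounds}, $\theta^\nu$ is bounded in $X^0$ on $[0,\infty)$, uniformly in $\nu$. By \eqref{smoothing} with $r=s$, the same holds in every $X^s$. The difference $\phi=\theta^\nu-\theta^0$ vanishes initially and solves
\[
\partial_t\phi+\Lambda^\gamma\phi=-B^\nu(\phi,\theta^\nu)-B^\nu(\theta^0,\phi)-(M^\nu-M^0)[\theta^0]\cdot\nabla\theta^0 .
\]
By (A2) the last term is $O(\nu)$ in every $X^s$. Hence \eqref{sg2} gives, on $[0,T]$,
\[
\|\phi(t)\|_{X^s}\le C\nu+C\int_0^t(t-t')^{-\beta}\|\phi(t')\|_{X^s}\,dt'.
\]
Multiply by $e^{-Lt}$ and take the supremum over $[0,T]$. The integral contributes at most $CL^{\beta-1}\sup_te^{-Lt}\|\phi(t)\|_{X^s}$, which is absorbed for large $L$. This proves \eqref{rate}. \qed

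\section{The MG Equations}\label{sec:MG}

\subsection{The explicit symbol of the MG operator}

Put
\[
\omega=k_2^2+\nu|k|^4,\qquad D=|k|^2k_3^2+\omega^2 .
\]
For $k_3\ne0$, the symbol determined by \eqref{lin1}--\eqref{lin2} is (see \cite[Section 5]{FS18})
\begin{align}\label{symbol}
\widehat M^\nu(k)=\frac1D\Big(k_2k_3|k|^2-k_1k_3\omega,\ \ -k_1k_3|k|^2-k_2k_3\omega,\ \ (k_1^2+k_2^2)\omega\Big).
\end{align}
As in \cite{FV11b}, \cite{FRV14}, we set $\widehat M^\nu(k)=0$ when $k_3=0$. Those papers and \cite{FS18} also ask that $\theta$ have zero mean in $x_3$. We do not need this restriction, and solutions that satisfy it are included in our results.

\subsection{The MG equations in the class of anisotropic drift-diffusion equations}

\begin{lemma}\label{MG1}
The MG operators satisfy (A1) and (A2).
\end{lemma}

\begin{proof}
The symbol is real and even, and $k\cdot\widehat M^\nu(k)=0$ by inspection. For $k_3\ne0$ write $\widehat M^\nu=(p+\omega q)/D$, where
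\[
p=k_3|k|^2(k_2,-k_1,0),\qquad q=(-k_1k_3,-k_2k_3,k_1^2+k_2^2).
\]
Then $|p|\le|k|^3|k_3|$ and $|q|\le|k|^2$, so $|p+\omega q|\le\sqrt2\,|k|^2D^{1/2}$. Since $D\ge|k|^2$, we get $|\widehat M^\nu|\le\sqrt2\,|k|$. Moreover,
\[
|\partial_\nu\widehat M^\nu|=|k|^4\Big|\frac qD-\frac{2\omega(p+\omega q)}{D^2}\Big|\le(1+2\sqrt2)\frac{|k|^6}D\le4|k|^4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{MG2}
The MG operators satisfy (A3), with a constant independent of $\nu\ge0$.
\end{lemma}

\begin{proof}
Fix $(j,m)$ and use the variables \eqref{eta} with $\xi=k$. Put
\[
\mu=\nu2^{2j+2m},\qquad\tilde\omega=\eta_2^2+\mu\rho^2,\qquad\tilde D=\rho\eta_3^2+\tilde\omega^2 .
\]
Then $\omega=2^{2j-2m}\tilde\omega$ and $D=2^{4j-4m}\tilde D$, and \eqref{symbol} becomes
\begin{align*}
\widehat M_1^\nu&=2^m\,\big(\eta_2\eta_3\rho-\epsilon\eta_1\eta_3\tilde\omega\big)\tilde D^{-1},\\
\widehat M_2^\nu&=2^{2m}\big(-\eta_1\eta_3\rho-\epsilon^3\eta_2\eta_3\tilde\omega\big)\tilde D^{-1},\\
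\widehat M_3^\nu&=2^{2m}(\eta_1^2+\epsilon^2\eta_2^2)\,\tilde\omega\,\tilde D^{-1}.
\end{align*}
Define
\[
\zeta(\eta)=\big(1-\chi(8\rho)\big)\big(1-\chi(8\eta_2^2+8\eta_3^2)\big)\prod_{i=1}^3\chi(\eta_i/4).
\]
If $k\in\Omega_{j,m}$ and $k_3\ne0$, then $\langle k_3\rangle=|k_3|$. So \eqref{Omega} gives $\rho\ge\frac14$, $\eta_2^2+\eta_3^2\ge\frac14$ and $|\eta_i|\le4$, whence $\zeta=1$ at such $k$.

On the support of $\zeta$ we have $|\eta_i|\le8$, $\rho\ge\frac18$ and $\eta_2^2+\eta_3^2\ge\frac18$. There
\[
\tilde D\ge\tfrac18\eta_3^2+\eta_2^4+8^{-4}\mu^2\ge c(1+\mu)^2 .
\]
On the same set, the $\eta$-derivatives of $\tilde D$ are $O((1+\mu)^2)$. The three numerators, without the factors $2^m$ and $2^{2m}$, are $O(1+\mu)$ together with their derivatives. Thus $2^{-m}\zeta\widehat M_1^\nu$, $2^{-2m}\zeta\widehat M_2^\nu$ and $2^{-2m}\zeta\widehat M_3^\nu$, defined by the formulas above, are bounded in $C^4$ uniformly in $\epsilon\in(0,1]$ and $\mu\ge0$.

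Now let $\widehat h$ be supported in $\Omega_{j,m}$, and let $\bar h$ be the average of $h$ in $x_3$. Then $M^\nu h=M^\nu(h-\bar h)$ and $\|h-\bar h\|_{\Li}\le2\|h\|_{\Li}$. All frequencies of $h-\bar h$ have $k_3\ne0$ and $\zeta=1$. Lemma~\ref{mult} gives (A3).
\end{proof}

These two lemmas yield the following.

\begin{theorem}\label{MGthm}
Let $\frac32<\gamma\le2$, $\kappa>0$ and $S\in C^\infty$. All conclusions of Theorems~\ref{T1} and~\ref{T2} hold for the MG$^\nu$ equations, $\nu\in[0,1]$. In particular, smooth solutions of MG$^0$ do not develop singularities in finite time.
\end{theorem}

\begin{remark}\label{sharp}
The order $\frac32$ is attained by the MG$^0$ nonlinearity. Let $k=(N^2,0,1)$, $k'=(N^2,N,1)$ and $f=\cos(k\cdot x)+\cos(k'\cdot x)$. From \eqref{symbol}, $\widehat M^0(k)\cdot k'=-N^3$ and $\widehat M^0(k')\cdot k=(\frac12+o(1))N^3$ as $N\to\infty$. Hence
\[
B^0(f,f)=\big(\tfrac14+o(1)\big)N^3\sin\big((k+k')\cdot x\big)+\big(\tfrac34+o(1)\big)N^3\sin(Nx_2).
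\]
The first term has size $|k|^{3/2}$ although $\|f\|_{\Li}=2$. So for $\gamma\le\frac32$ the diffusion no longer dominates the nonlinearity on bounded functions. This marks the limit of our method, and is not a proof of blow-up. The second term shows that zero mean in $x_3$ is in general not preserved by the flow, which is why we do not impose it.
\end{remark}

\section{The Existence of a Global Attractor}\label{sec:attr}

We keep the normalisation $\kappa=1$ and write $G=\|S\|_{\Li}$; in the original variables $G=\kappa^{-2}\|S\|_{\Li}$. For the MG operators $C_*$ is an absolute constant. Let $\pi^\nu(t)$ be the semigroup of mild solutions on $X^0$. Smooth solutions are mild and the equation is autonomous, so
\begin{align}\label{inv}
\pi^\nu(t)\A^\nu=\A^\nu\qquad\text{for all }t\ge0 .
\end{align}
For a bounded complete solution, let $t_0\to-\infty$ first in \eqref{Linf} and then in \eqref{keyest}. This gives
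\begin{align}\label{K}
\|\phi\|_{\Li}\le CG,\qquad\|\phi\|_{X^0}\le K:=C(1+G)^{1+1/\delta}\qquad\text{for all }\phi\in\A^\nu .
\end{align}
By \eqref{inv} and \eqref{smoothing}, $\A^\nu$ is bounded in every $X^r$, uniformly in $\nu$.

\begin{lemma}\label{late}
Let $\theta_n$ be classical solutions with viscosities $\nu_n\to\nu$ and $\|\theta_n(0)\|_{L^2}\le R$, and let $t_n\to\infty$. Then a subsequence of $\theta_n(t_n+\cdot)$ converges in $C([-T,T];H^s)$, for all $T$ and $s$, to a bounded complete solution with viscosity $\nu$.
\end{lemma}

\begin{proof}
By Theorem~\ref{bounds}, the translates and their time derivatives are bounded in every $H^s$ on $[1-t_n,\infty)$, uniformly in $n$. Use the Arzel\`a--Ascoli theorem and a diagonal argument, and pass to the limit in the equation by (A2).
\end{proof}

The next lemma says that differences on the attractor contract, apart from an operator of finite rank.

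\begin{lemma}\label{squeeze}
There are a time $t_*>0$ and a linear operator $L$ on $X^0$, both independent of $\nu$, such that $\|L\|\le C_2$, $\operatorname{rank}L\le CK^{6/\delta}$, and
\begin{align}\label{sq}
\|\pi^\nu(t_*)\phi-\pi^\nu(t_*)\psi-L(\phi-\psi)\|_{X^0}\le\tfrac14\|\phi-\psi\|_{X^0}\qquad\text{for }\phi,\psi\in\A^\nu .
\end{align}
Here $C$ and $C_2$ depend only on $\gamma$.
\end{lemma}

\begin{proof}
Let $h(t)=\pi^\nu(t)\phi-\pi^\nu(t)\psi$. The nonlinear terms differ by $B(h,\pi^\nu(t)\phi)+B(\pi^\nu(t)\psi,h)$. By \eqref{sg2} and \eqref{K},
\[
\|h(t)-e^{-t\Lambda^\gamma}h(0)\|_{X^0}\le C_1Kt^{1-\beta}\sup_{[0,t]}\|h\|_{X^0},
\]
and we may assume $C_1K\ge1$. Define $t_*\le1$ by $C_1Kt_*^{1-\beta}=\frac1{16}$. Then $\sup_{[0,t_*]}\|h\|_{X^0}\le2\|h(0)\|_{X^0}$, so at $t=t_*$ the left side above is at most $\frac18\|h(0)\|_{X^0}$.

Since $\Delta_{j,m}(I-\Pi_J)=0$ for $j<J$, estimate \eqref{heat} shows that $(I-\Pi_J)e^{-t_*\Lambda^\gamma}$ has norm at most $Ce^{-ct_*2^{\gamma J}}$ on $X^0$. This is at most $\frac18$ for some $J$ with $2^{\gamma J}\le C/t_*$. The operator $L=\Pi_Je^{-t_*\Lambda^\gamma}$ then satisfies \eqref{sq}. Its rank is at most $C2^{3J}\le Ct_*^{-3/\gamma}\le CK^{6/\delta}$.
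\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
{\bf Step 1: Parts (i) and (iv).} Lemma~\ref{late}, applied to any classical solution, shows that $\A^\nu$ is nonempty. Invariance and the uniform bounds were proved above. Let $\nu_n\to\nu_0$ and $\phi_n\in\A^{\nu_n}$. Then $\phi_n=\theta_n(n)$ for bounded complete solutions $\theta_n$, and $\|\theta_n(0)\|_{L^2}\le CG$ by \eqref{K}. By Lemma~\ref{late}, a subsequence of $\phi_n$ converges in every $H^s$ to a point of $\A^{\nu_0}$. This proves (iv). Taking $\nu_n=\nu_0$ proves compactness.

{\bf Step 2: Part (ii).} If (ii) failed, there would be times $t_n\to\infty$ and classical solutions $\theta_n$ with $\|\theta_n(0)\|_{L^2}\le R$ such that $\theta_n(t_n+\cdot)$ stays at distance at least $\varepsilon$ in $C([0,T];H^s)$ from every bounded complete solution. This contradicts Lemma~\ref{late}.

{\bf Step 3: Part (iii).} We use a covering argument that goes back to Ladyzhenskaya \cite{L82}. Distances are measured in $X^0$. Let $n=\operatorname{rank}L$, and let $E\subset\A^\nu$ have diameter at most $d$. The set $LE$ lies in a ball of radius $C_2d$ in an $n$-dimensional normed space. By comparison of volumes, it is covered by at most $N_0=(1+16C_2)^n$ balls of radius $d/8$. Split $E$ into the preimages of these balls. By \eqref{sq}, $\pi^\nu(t_*)$ maps each piece to a set of diameter at most $d/4+d/4=d/2$.

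Iterating and using \eqref{inv}, we cover $\A^\nu$ by $N_0^l$ sets of diameter at most $2^{1-l}K$, for every $l\ge1$. So the fractal dimension of $\A^\nu$ in $X^0$ is at most
\[
\log_2N_0\le CK^{6/\delta}\le C(1+G)^p,\qquad p=6(1+\delta)/\delta^2 .
\]
Finally, for $\phi,\psi\in\A^\nu$ and $0<a<1$,
\[
\|\phi-\psi\|_{H^s}\le\|\phi-\psi\|_{L^2}^{1-a}\|\phi-\psi\|_{H^{s/a}}^a\le C(a,s,S)\|\phi-\psi\|_{X^0}^{1-a}.
\]
The dimension in $H^s$ is therefore at most $(1-a)^{-1}$ times the dimension in $X^0$. Letting $a\to0$ proves (iii). We have not tried to optimise $p$.
\end{proof}

\begin{remark}
For $\gamma=2$ and $\nu=0$, the attractor of \cite{FS18} consists of the values of bounded complete ``vanishing viscosity'' solutions. These are limits in $C_w([0,T];L^2)$ of smooth solutions with $\nu_n\to0$. By Theorem~\ref{bounds}, such limits are smooth for positive times. Conversely, by Theorem~\ref{T2}, every smooth solution of MG$^0$ is such a limit. With the convention of Section~\ref{sec:MG} on the plane $k_3=0$, that attractor therefore equals $\A^0$. Part (iii) of Theorem~\ref{T3} thus answers the question raised in the introduction of \cite{FS21}.
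\end{remark}

\end{document}
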